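# Thermodynamics of Any Number of Dipolar Chains beyond the Harmonic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the strong-coupling thermodynamics of polar molecules in $W$ layers with $M$ molecules in each layer, using the true dipole-dipole interaction. Earlier work treated two chains analytically and three numerically, in an oscillator model with an adjustable intralayer repulsion. We prove that, for a dilute system well below dissociation, the partition function factorizes. One factor describes the vibrations of single chains. The other describes one layer of point dipoles with $W$ times the molecular mass and dipole moment. The error in the free energy per chain is bounded uniformly in $M$, from zero temperature to far above the vibrational quantum. Chains of fermions enter as bosons for even $W$ and as fermions for odd $W$. The chain-chain contribution to the heat capacity follows without any adjustable parameter.

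## 1 Introduction

Aligned dipoles tend to form filaments, as has long been known for ferrofluids [1]. Polar molecules in a stack of planes [2] offer a quantum version of this effect. With the dipoles perpendicular to the planes, molecules in different layers bind into chains. The resulting chain liquid was first studied with the interaction between chains left out [3–5].

Armstrong, Zinner, Fedorov and Jensen [6] included this interaction by replacing all pair potentials with oscillators and treating the intralayer repulsion as a parameter. They obtained the partition function analytically for two chains and numerically for three. They also asked whether the chains can serve as the basic constituents, with statistics set by their length.

There is numerical support for that picture. Few-body calculations favor chains over larger clusters [7], and an effective dimer-dimer interaction was derived for the bilayer in Ref. [8]. Monte Carlo studies of bosonic bilayers find that tight dimers act as a single layer with doubled mass and dipole moment [9]. Bilayers at finite temperature [10] and multilayer ground states [11] have also been simulated. The picture is not automatic, since at weak coupling bosonic bilayers form larger clusters and a self-bound liquid [12]. We know of no derivation of it with controlled errors at finite temperature.

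Here we give such a derivation for any number of chains and layers, for bosons and fermions, with the true potential. The strategy follows the molecular limit of Coulomb gases [13], where a sharp stability inequality shows that broken composites are rare. In that limit the composites form an ideal gas. Ours may be strongly interacting and quantum degenerate.

Section 2 states the result and proves the stability inequality. Section 3 treats a single chain, and Section 4 any number of chains. Section 5 discusses energy, entropy and heat capacity, and Section 6 gives a summary and outlook.

## 2 Method

We set $\hbar=m=d=k_B=1$, where $m$ is the molecular mass and $d$ the layer spacing. The coupling is $U=mD^2/\hbar^2d$ for dipole moment $D$. Each of $W\ge2$ layers holds $M$ molecules in a hard-walled square of side $L$. The chain density is $\rho=M/L^2$, and $\beta=1/T$. The Hamiltonian is

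$$H=-\frac12\sum_i\nabla_i^2+U\sum_{i<j}V_{n_{ij}}(r_{ij}),\qquad V_n(r)=\frac{r^2-2n^2}{(r^2+n^2)^{5/2}},\tag{1}$$

where $r_{ij}$ is the in-plane distance and $n_{ij}$ the layer separation. The partition function $Q=\mathrm{Tr}\,e^{-\beta H}$ is taken over states that are symmetric (bosons) or antisymmetric (fermions) in each layer.

### 2.1 The partition function

Let $E_1$ be the exact ground-state energy of one free chain. Let $\lambda_1,\dots,\lambda_{W-1}$ be the nonzero eigenvalues of the quadratic form $\sum_{k<l}(u_k-u_l)^2/(l-k)^5$ on $\mathbb R^W$. Put

$$\omega_p=\sqrt{12U\lambda_p},\qquad q_{\rm vib}=\prod_{p=1}^{W-1}\left(1-e^{-\beta\omega_p}\right)^{-2}.\tag{2}$$

The *reference gas* consists of $M$ point dipoles in the same square, with

$$H_{\rm ch}=-\frac1{2W}\sum_j\nabla_j^2+W^2U\sum_{i<j}|X_i-X_j|^{-3}.\tag{3}$$

They are fermions if the molecules are fermions and $W$ is odd, and bosons otherwise. Their quantum and classical partition functions are

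$$Y=\mathrm{Tr}\,e^{-\beta H_{\rm ch}},\qquad Y_{\rm cl}=\frac1{M!}\Big(\frac{WT}{2\pi}\Big)^M\int e^{-\beta W^2U\sum_{i<j}|X_i-X_j|^{-3}}\,d^{2M}X .$$

For $U\ge3$ and $\rho\le1$ define

$$\gamma=\rho^{3/2}+\Big(\frac1{\sqrt U}+\frac TU\Big)\ln\frac U\rho,\qquad \theta=T+\rho+U\rho^{3/2}.\tag{4}$$

The parameter $\gamma$ compares the chain-chain repulsion, the zero-point energy and the entropy of dissociation with the binding energy. The energy $\theta$ is the natural scale per particle of the reference gas.

**Theorem.** *There are $\gamma_0>0$ and $C$, depending only on $W$, with the following property. If $\gamma\le\gamma_0$, then for every $M\ge1$ and for either statistics*

$$\frac TM\left|\ln Q-\ln\!\left(e^{-\beta ME_1}\,q_{\rm vib}^M\,Y\right)\right|\le C\gamma^{1/10}\,\theta .\tag{5}$$

*If also $\theta\ge1$, the same bound holds with $Y_{\rm cl}$ in place of $Y$.*

### 2.2 Conventions and tools

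Below, $c$ and $C$ are positive constants that depend only on $W$, and $\gamma_0$ is taken small enough. Set

$$\eta=\gamma^{1/10},\qquad R=\eta^{-2},\qquad \mathcal L=\ln(U/\rho)\ge1 .$$

Then (4) gives

$$U\rho^{3/2},\ \ \sqrt U\,\mathcal L,\ \ T\mathcal L\ \le\ U\eta^{10}.\tag{6}$$

In particular $U\ge\eta^{-20}$ and $L\ge\rho^{-1/2}\ge\eta^{-10/3}$. We write $A\lesssim B$ if $A\le B\,e^{CM\eta\beta\theta}$, and note that $\beta\theta\ge1$.

Operators are defined by their quadratic forms. A wall or hard core means that the $H^1$ wave functions vanish in the forbidden region. We use three standard facts [14].

1. *Min-max principle.* If an isometry maps the form domain of $A$ into that of $B$ without raising the energy, then $\mathrm{Tr}\,e^{-\beta A}\le\mathrm{Tr}\,e^{-\beta B}$.
2. *IMS formula.* For real Lipschitz functions with $\sum_GJ_G^2=1$,
$$\langle\psi,H\psi\rangle=\sum_G\langle J_G\psi,(H-\mathcal E)J_G\psi\rangle,\qquad \mathcal E=\tfrac12\sum_G|\nabla J_G|^2 .$$
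3. *Ideal gases.* Let $Z_b$ be the partition function of $b$ free bosons or fermions. If $ye^{-\beta\epsilon}\le\frac12$ for all one-particle levels $\epsilon$, then
$$\sum_bZ_by^b\le e^{2yZ_1}.\tag{7}$$
For mass $1$ or $W$ in a square of side at most $2L$, we have $Z_1\le CMT/\rho$.

### 2.3 The potential energy

Put $\mu_k=\sum_{l\ne k}|k-l|^{-3}$. For a finite set $\mathcal C$ of molecules, with molecule $i$ in layer $k(i)$, define

$$\Psi(\mathcal C)=\sum_{i<j\in\mathcal C}V_{n_{ij}}(r_{ij})+\sum_{i\in\mathcal C}\mu_{k(i)} .$$

This vanishes for a straight chain.

**Lemma 1.** *For every $\mathcal C$, $\ \Psi(\mathcal C)\ge c\sum r_{ij}^{-3}$, where the sum runs over the pairs in $\mathcal C$ that share a layer.*

*Proof.* We use positive definiteness, in the manner of Onsager [15]. For $n\ge1$ we have $V_n=\nabla^2(r^2+n^2)^{-1/2}$. Hence $-V_n$ has the Fourier transform $2\pi qe^{-nq}\ge0$, and $-V_n(0)=2/n^3$.

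Let $\nu_k$ be the sum of unit point masses at the molecules of $\mathcal C$ in layer $k$. Expanding the double integrals verifies the identity

$$\Psi(\mathcal C)=\frac12\sum_{k<l}\iint(-V_{l-k})\,d(\nu_k-\nu_l)\,d(\nu_k-\nu_l)+\sum_k\ \sum_{i<j\text{ in layer }k}w_k(r_{ij}),\tag{8}$$

where $w_k=\sum_{l=1}^WV_{|k-l|}$. The first sum is nonnegative.

To show that $w_k>0$, write

$$V_n(r)=\frac2{\sqrt\pi}\int_0^\infty t^{1/2}e^{-tr^2}(1-2tn^2)e^{-tn^2}dt .$$

Poisson summation gives

$$\sum_{n\in\mathbb Z}(1-2tn^2)e^{-tn^2}=2\pi^{5/2}t^{-3/2}\sum_{j\in\mathbb Z}j^2e^{-\pi^2j^2/t}>0 .$$

Thus $\sum_{n\in\mathbb Z}V_{|n|}(r)>0$, which is the known repulsion of infinite stacks [16].

At fixed $r$, $V_n(r)$ changes sign only once as $n$ grows. The partial sums $s_p=\frac12V_0+\sum_{n=1}^pV_n$ therefore rise from a positive value and then fall to a positive limit. So $w_k=s_{k-1}+s_{W-k}>0$.

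Finally, $r^3w_k(r)$ is continuous and tends to $1$ as $r\to0$ and to $W$ as $r\to\infty$. Hence $w_k\ge c/r^3$. ∎

If $\mathcal C$ has at most one molecule per layer, $\Psi$ is a sum over pairs of layers at distance $n$. A pair with one occupied layer gives $n^{-3}$. A pair with two gives $V_n(r)+2n^{-3}\ge c\min(r^2,1)$. A nonempty incomplete chain therefore has

$$\Psi\ge c.\tag{9}$$

## 3 Single Chains

Describe a complete chain by its center $X$ and its displacements $\xi=(\xi_1,\dots,\xi_W)$, with $\sum_k\xi_k=0$. Write $v(\xi)$ for its value of $\Psi$. Since $V_n=-2n^{-3}+6r^2n^{-5}+O(r^4)$,

$$v\ge c\min(|\xi|^2,1),\qquad |v-v_2|\le C|\xi|^4,\qquad v_2=6\sum_{k<l}\frac{|\xi_k-\xi_l|^2}{(l-k)^5}.\tag{10}$$

Let $e_0$ be the bottom of the spectrum of $h=-\frac12\nabla_\xi^2+Uv$. Then $E_1=e_0-U\sum_k\mu_k$, and

$$H-ME_1=-\tfrac12\sum_i\nabla_i^2+U\Psi-Me_0 .\tag{11}$$

The oscillator $h_0=-\frac12\nabla_\xi^2+Uv_2$ has the frequencies (2), each twice. We write its levels as $e_{\rm zp}+\epsilon_j^0$, where $0=\epsilon^0_0<\epsilon_1^0\le\dots$. Both $e_{\rm zp}$ and $\epsilon_1^0$ are of order $\sqrt U$.

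Let $h_+$ be $h-e_0$ with a wall at $|\xi|=\eta$, and put

$$h_-=h_+-C_1\eta^{-2}\,\mathbf 1(|\xi|\ge\eta/2).$$

The constant $C_1$ is fixed in Section 4.2. Denote the levels of $h_\pm$ by $\epsilon_j^\pm$, and let $z_\pm=\mathrm{Tr}\,e^{-\beta h_\pm}$.

**Lemma 2.** *We have $e_0\le C\sqrt U$, $|\epsilon_0^\pm|\le C\eta\rho$, and $\epsilon_j^-\ge(1-C\eta)\epsilon_j^0$ for $j\ge1$. Moreover $|\ln z_\pm-\ln q_{\rm vib}|\le C\eta\beta\theta$.*

*Proof.* **Comparison with the oscillator.** On the ball $|\xi|<\eta$, (6) and (10) give $Uv-C_1\eta^{-2}\mathbf 1(|\xi|\ge\eta/2)\ge(1-C\eta)Uv_2$. Hence

$$e_0+\epsilon_j^-\ge(1-C\eta)(e_{\rm zp}+\epsilon_j^0).\tag{12}$$

For the opposite direction, let $\chi$ equal $1$ for $|\xi|\le\eta/2$ and $0$ for $|\xi|\ge\eta$. Choose it so that $\chi$ and $\sqrt{1-\chi^2}$ have gradients at most $C/\eta$. Take a normalized $\phi$ in the span of the oscillator states with energy at most $E$, where $E\le U\eta^3$.

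Its weight in $|\xi|\ge\eta/2$ is at most $CE/(U\eta^2)\le C\eta$. The IMS formula gives $\langle\chi\phi,h_0\chi\phi\rangle\le E+C\eta^{-2}$. Since $v\le(1+C\eta)v_2$ on the ball, min-max yields

$$e_0+\epsilon_j^+\le(1+C\eta)(e_{\rm zp}+\epsilon_j^0)\quad\text{if }e_{\rm zp}+\epsilon_j^0\le U\eta^3 .\tag{13}$$

As $\epsilon_0^+\ge0$, this gives $e_0\le(1+C\eta)e_{\rm zp}$. With (12) we obtain the stated bound on $\epsilon_j^-$.

**The lowest level.** We use Agmon's weighted estimate [17]. Let $\phi$ be the normalized ground state of $h$ or of $h_-+e_0$. It has eigenvalue $e\le C\sqrt U$; for $h$ it exists because $Uv\ge cU$ at large $|\xi|$. The potential $\mathcal U$ of either operator is nonnegative for $|\xi|<\eta/4$. It obeys $\mathcal U-e\ge c'U\eta^2$ for $|\xi|\ge\eta/4$.

Put $w=\sqrt{c'U}\,\eta\min\{(|\xi|-\eta/4)_+,\eta/4\}$. The identity

$$\int\tfrac12|\nabla(e^w\phi)|^2+\left(\mathcal U-e-\tfrac12|\nabla w|^2\right)e^{2w}\phi^2=0$$

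gives $\frac12c'U\eta^2\int_{|\xi|\ge\eta/4}e^{2w}\phi^2\le C\sqrt U$. By (6),

$$\int_{|\xi|\ge\eta/2}\phi^2\le Ce^{-c\sqrt U\eta^2}\le C(\rho/U)^2\le C\eta^3\rho .$$

Use the ground state of $h_-$ as a trial state for $h$, and $\chi$ times that of $h$ as a trial state for $h_+$. This gives $-C\eta\rho\le\epsilon_0^-\le\epsilon_0^+\le C\eta\rho$. Then (12) gives $e_0\ge(1-C\eta)e_{\rm zp}$. So $\epsilon_j^+\le(1+C\eta)\epsilon_j^0$ for all $j\ge1$ covered by (13).

**The traces.** We have $|\beta\partial_\beta\ln q_{\rm vib}|\le2(W-1)$. Changing $\beta$ by a factor $1\pm C\eta$ therefore changes $\ln q_{\rm vib}$ by at most $C\eta$. The levels not covered by (13) contribute a fraction at most $Ce^{-\beta U\eta^3/4}\le C\eta$ of $q_{\rm vib}$. The level bounds now control $z_-$ from above and $z_+$ from below, and $z_+\le z_-$. ∎

## 4 Any Number of Chains

### 4.1 The oscillator model

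For comparison, we first note that the model of Ref. [6] is solvable for every $M$. This needs only known techniques for one harmonic well [18] and for harmonic mixtures [19]. It is not used in the proof of the theorem.

Take pair potentials $\frac14\omega_{kl}^2r^2$ between layers and $-\frac14\omega_r^2r^2$ within a layer. Measure each molecule from the center of mass of its layer. The centers decouple and form a single chain, with its frequencies multiplied by $\sqrt M$. The relative motion in layer $k$ is that of $M$ ideal particles in a well of frequency $\Omega_k$, where

$$\Omega_k^2=\frac M2\Big(\sum_{l\ne k}\omega_{kl}^2-\omega_r^2\Big).$$

With $x=e^{-\beta\Omega_k}$ and zero-point energies omitted, layer $k$ contributes the factor $(1-x)^2\zeta_M$. Here $\zeta_0=1$ and

$$\zeta_M=\frac1M\sum_{j=1}^M\frac{(\pm1)^{j-1}\zeta_{M-j}}{(1-x^j)^2},$$

with the upper sign for bosons. For three chains the factor is

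$$\tfrac16\left[(1-x)^{-4}\pm3(1-x^2)^{-2}+2(1+x+x^2)^{-2}\right].$$

We now return to the true potential.

### 4.2 Reduction to chains for bosons and fermions

For an internal Hamiltonian $\mathsf h$, let $P_m(\mathsf h;\kappa,a,L')$ be the partition function of

$$\sum_{j=1}^m\Big(-\frac{\nabla_j^2}{2W}+\mathsf h_j\Big)+\kappa W^2U\sum_{i<j}|X_i-X_j|^{-3}$$

in a square of side $L'$, with a hard core $|X_i-X_j|>a$. The particles have the statistics of the reference gas, with positions and internal coordinates exchanged together. Without internal coordinates we write $Y_m(\kappa,a,L')$, so that $Y=Y_M(1,0,L)$.

These functions decrease with $\kappa$ and $a$, and increase with $L'$. Throughout, $\frac12\le\kappa\le2$ and $L/2\le L'\le2L$. The symbols $\kappa_\pm=1\pm C\eta$ and $L_\pm=(1\pm C\eta)L$ may contain a different $C$ at each use.

**Lemma 3.** *Let $\widetilde Q=e^{\beta ME_1}Q$. With $\Delta=cU\eta^6$,*

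$$P_M(h_+;\kappa_+,R/8,L_-)\le\widetilde Q\le\sum_{b=0}^MP_{M-b}(h_-;\kappa_-,R/2,L)\,Z_b^W\,e^{-\beta b\Delta},\tag{14}$$

*where $Z_b$ refers to $b$ free molecules in one layer. Likewise, with $Z_b$ referring to free reference particles,*

$$Y_M(\kappa,0,L')\le\sum_{b=0}^MY_{M-b}(\kappa-C\eta,R/2,L')\,Z_b\,e^{-\beta b\Delta}.\tag{15}$$

*Proof.* For $r\ge R/10$ we have $V_n(r)=(1+O(\eta))r^{-3}>0$. Two chains with $|\xi|\le\eta$ and centers at least $R/8$ apart thus interact by $(1+O(\eta))W^2U|X-X'|^{-3}$.

**Lower bound.** Take a state of the model on the left of (14), with its square centered in the original one. Build chain $j$ from the $j$th molecule of each layer. Exchanging two chains is a product of $W$ transpositions, so the state has the right sign under such exchanges.

Its images under the $(M!)^{W-1}$ ways of grouping molecules into chains have disjoint supports. Their normalized (anti)symmetric sum therefore defines an isometry. By (11), it does not raise the energy.

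**Upper bound, step 1: localization.** A *candidate* $\alpha$ is a choice of one molecule from each layer. Let $X_\alpha,\xi_\alpha$ be its coordinates, and $d_\alpha$ the in-plane distance from $X_\alpha$ to the nearest molecule outside $\alpha$. Let $u(t)$ equal $1$ for $t\le\frac12$, equal $0$ for $t\ge1$, and be linear in between. For a set $G$ of candidates define

$$g_\alpha=u(|\xi_\alpha|/\eta)\,u(R/d_\alpha),\qquad J_G=\prod_{\alpha\in G}\sin\frac{\pi g_\alpha}2\prod_{\alpha\notin G}\cos\frac{\pi g_\alpha}2 .$$

Then $\sum_GJ_G^2=1$ and $\mathcal E=\frac{\pi^2}8\sum_\alpha|\nabla g_\alpha|^2$. Distinct candidates with $g_\alpha>0$ are disjoint, since an overlap would give $d_\alpha\le3\eta<R$.

Consider a point where $J_G\ne0$. There $g_\alpha>0$ for $\alpha\in G$ and $g_\alpha<1$ for $\alpha\notin G$. Write $|G|=M-b$. The remaining molecules form a set $B$ with $b$ molecules in each layer.

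At most $b$ candidates outside $G$ have $g_\alpha>0$, and $\nabla g_\alpha=0$ almost everywhere on $\{g_\alpha=0\}$. Hence

$$\mathcal E\le\sum_{\alpha\in G}\Big[C_1\eta^{-2}\mathbf 1(|\xi_\alpha|\ge\eta/2)+CR^{-2}\mathbf 1(d_\alpha\le2R)\Big]+Cb\eta^{-2},\tag{16}$$

which fixes $C_1$. Next, split

$$\Psi=\sum_{\alpha\in G}v(\xi_\alpha)+\Psi(B)+A_{GG}+A_{GB}.$$

Here $A_{GG}$ collects the pair potentials between different chains of $G$, and $A_{GB}$ those between $G$ and $B$. All these pairs are at least $R-\eta$ apart, so every term is positive.

Each $\alpha\in G$ with $d_\alpha\le2R$ supplies a term of size at least $cR^{-3}$, and no term is supplied more than twice. The $R^{-2}$ terms in (16) therefore sum to at most $CR(A_{GG}+A_{GB})\le\eta U(A_{GG}+A_{GB})$.

**Step 2: the cost of the remaining molecules.** We claim that

$$\Psi(B)+\tfrac12A_{GB}\ge cbR^{-3}.\tag{17}$$

Link two molecules of $B$ if their in-plane distance is below $3R$. Different connected clusters repel, so $\Psi(B)\ge\sum_{\mathcal C}\Psi(\mathcal C)$. It suffices to find a contribution $c|\mathcal C|R^{-3}$ for each cluster. There are three cases.

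(i) *Two molecules of $\mathcal C$ share a layer.* Call a molecule crowded if $\mathcal C$ has another one in the same layer within $6WR$. Every molecule of $\mathcal C$ lies in a connected subset of at most $W+1$ molecules that contains a same-layer pair. It is therefore within $3WR$ of a crowded molecule.

A disk of radius $3WR$ contains at most one uncrowded molecule per layer. So at least $|\mathcal C|/(W+1)$ molecules are crowded, and Lemma 1 gives $\Psi(\mathcal C)\ge c|\mathcal C|R^{-3}$.

(ii) *$\mathcal C$ is an incomplete chain, or a complete one with $|\xi|\ge\eta/2$.* Then (9) and (10) give $\Psi(\mathcal C)\ge c\eta^2\ge cR^{-3}$.

(iii) *$\mathcal C$ is a complete chain with $|\xi|<\eta/2$.* Since $g_{\mathcal C}<1$, another molecule lies within $2R$ of its center. That molecule is not in $B$, or it would be linked to $\mathcal C$. It thus contributes at least $cR^{-3}$ to $A_{GB}$. Different clusters use different terms.

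This proves (17). By (6), $cUR^{-3}-e_0-C\eta^{-2}\ge\Delta$ after decreasing the constant in $\Delta$. On $J_G\psi$, the form $H-ME_1-\mathcal E$ is therefore at least the sum of three parts:

- the Hamiltonian of $P_{M-b}(h_-;\kappa_-,R/2,L)$;
- the kinetic energy of $B$;
- the constant $b\Delta$.

The function $J_G\psi$ also obeys the walls and hard cores of this model.

**Step 3: statistics.** Permutations within layers act transitively on the $N_b$ sets of $M-b$ disjoint candidates. They map the functions $J_G\psi$ into each other up to sign. Choose one set $G_b$ for each $b$. Then $\psi\mapsto(\sqrt{N_b}\,J_{G_b}\psi)_b$ is an isometry.

Each component has the molecular symmetry within each layer of $B$. It acquires the sign $(\pm1)^W$ when two chains of $G_b$ are exchanged. The IMS formula and min-max give (14).

The same three steps, applied to one layer of reference particles, give (15). There a candidate is a single particle, there is no $\xi$, and case (ii) does not occur. ∎

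### 4.3 The reference gas

**Lemma 4.** *(a) For $a\le R$ and $0\le b\le M$,*

$$Y_{M-b}(\kappa,a,L')\le e^{\beta bI}\,Y_M(\kappa,a,L'+2\eta L),\qquad I=C\left(U\rho^{3/2}\eta^{-3}+\rho\eta^{-2}\right).$$

*(b) If $|\kappa-1|\le C\eta$ and $|L'/L-1|\le C\eta$, then $Y\lesssim Y_M(\kappa,0,L')\lesssim Y$.*

*Proof.* (a) The enlarged square contains a square of side $\eta L$ at distance $\eta L$ from the old one. This contains $M$ small squares of side $s=\eta/(4\sqrt\rho)\ge R$, separated by at least $s$.

Add one particle in the ground state of each of $b$ small squares, and (anti)symmetrize. Each added particle costs at most

$$Cs^{-2}+CUs^{-3}+CUM(\eta L)^{-3}\le I,$$

since $M/L^3\le\rho^{3/2}$. Min-max gives the claim.

(b) Let $\varphi(\beta)=\ln Y$, which is convex and decreasing. Dropping the repulsion and using (7) with $y^{-1}=2(1+T/\rho)$ gives

$$\varphi(\beta/2)\le M\ln(1+T/\rho)+CM .$$

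For a lower bound, confine the particles to $M$ separate squares whose side and spacing are $1/(4\sqrt\rho)$. The trace in each is at least $c(1+T/\rho)e^{-C\beta\rho}$, and the repulsion is at most $CMU\rho^{3/2}$. Hence

$$\varphi(\beta)\ge M\ln(1+T/\rho)-CM\beta\theta .$$

Convexity now gives $|\varphi'|\le CM\theta$ on $[3\beta/4,\infty)$. After rescaling lengths, the Hamiltonian of $Y_M(\kappa,0,L')$ lies between $(1-C\eta)H_{\rm ch}$ and $(1+C\eta)H_{\rm ch}$. The claim follows. ∎

By (6), $I\le CU\eta^7\le\Delta/2$. Therefore $e^{-\beta(\Delta-I)/W}\le e^{-c\mathcal L\eta^{-4}}\le(\rho/U)^2$, and (7) gives

$$\sum_bZ_b^We^{-\beta b(\Delta-I)}\le\Big(\sum_bZ_b(\rho/U)^{2b}\Big)^W\le e^{CM/U}\lesssim1 .\tag{18}$$

The same holds with $Z_b$ in place of $Z_b^W$. Combining (15) with Lemma 4(a), we find that a hard core costs little:

$$Y_M(\kappa,0,L')\lesssim Y_M(\kappa-C\eta,R/2,L'+2\eta L).\tag{19}$$

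### 4.4 Separation of the vibrations

Chains in different internal states are distinguishable, so $P_m$ does not factorize exactly. It does so approximately, because exchange and internal excitation are never important together.

**Lemma 5.** *For $0\le b\le M$,*

$$P_{M-b}(h_-;\kappa_-,R/2,L)\lesssim e^{\beta bI}q_{\rm vib}^M\,Y_M(\kappa_-,R/4,L_+),\tag{20}$$

$$P_M(h_+;\kappa_+,R/8,L_-)\gtrsim q_{\rm vib}^M\,Y_M(\kappa_+,R/4,L_-).\tag{21}$$

*Proof.* **Case $\theta\ge1$.** Divide the square into equal cells of side $\ell\in[1/\eta,2/\eta]$. For $a\ge R/8$, no cell holds two particles. Let $\Sigma_m(\kappa,a)$ be the sum of the Boltzmann factors of the repulsion over all sets of $m$ cell centers that are mutually more than $a$ apart.

Let $t_N$ and $t_D$ be the free one-particle traces in a cell with Neumann and Dirichlet conditions, and let $z=\mathrm{Tr}\,e^{-\beta\mathsf h}$. Since $\ell/a\le C\eta$, imposing these conditions on the cell boundaries gives

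$$(zt_D)^m\,\Sigma_m(\kappa+C\eta,a+3\ell)\le P_m(\mathsf h;\kappa,a,L')\le(zt_N)^m\,\Sigma_m(\kappa-C\eta,a-3\ell).\tag{22}$$

This holds for either statistics, because each set of cells contributes one unsymmetrized product space.

Explicitly, $t_N^{1/2}=1+t_D^{1/2}$ and $t_D^{1/2}=\sum_{n\ge1}e^{-\beta\pi^2n^2/(2W\ell^2)}$. Therefore

$$\ln(t_N/t_D)\le C\big(\sqrt\beta\,\eta+\beta\eta^2\big)\le C\eta\beta\theta ,$$

where we used $\theta\ge1$. Apply (22) once with and once without internal coordinates. Lemma 2 then gives (21). Lemmas 2 and 4(a), with $q_{\rm vib}\ge1$, give (20).

**Case $\theta<1$.** Now $T<1$, so $0\le\ln q_{\rm vib}\le C\eta$. Keeping only the lowest internal state gives (21), by Lemma 2.

For (20), the number $b'$ of internally excited chains is conserved. Drop all repulsions and hard cores involving those chains. This gives

$$P_{M-b}(h_-;\kappa_-,R/2,L)\lesssim\sum_{b'}Y_{M-b-b'}(\kappa_-,R/2,L)\,Z^*_{b'},$$

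where $Z^*_{b'}$ refers to the ideal gas of excited chains. By Lemma 4(a), it remains to bound $\sum_{b'}Z^*_{b'}e^{\beta b'I}$.

Here $I\le C\eta^{-3}\le C\eta^7\sqrt U$, so $\epsilon_j^--I\ge\epsilon_j^0/2$ for $j\ge1$. By (7) and (6),

$$\ln\sum_{b'}Z^*_{b'}e^{\beta b'I}\le\frac{CMT}\rho\sum_{j\ge1}e^{-\beta\epsilon_j^0/2}\le\frac{CM}\rho e^{-c\sqrt U}\le CM\eta .\qquad∎$$

### 4.5 Proof of the theorem

Insert (20) in (14), sum over $b$ with (18), drop the hard core, and apply Lemma 4(b). This gives $\widetilde Q\lesssim q_{\rm vib}^MY$.

Conversely, (14) and (21) give $\widetilde Q\gtrsim q_{\rm vib}^MY_M(\kappa_+,R/4,L_-)$. Use (19) with a slightly larger coupling and a slightly smaller square. With Lemma 4(b), this yields

$$Y_M(\kappa_+,R/4,L_-)\ge Y_M(\kappa_+,R/2,L_-)\gtrsim Y.\tag{23}$$

This proves (5).

Now let $\theta\ge1$. Since $t_D\le WT\ell^2/2\pi\le t_N$, the bounds (22) with $z=1$ also hold for the classical integral $Y^{\rm cl}_m(\kappa,a,L')$ with a hard core. Hence

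$$Y_{\rm cl}\ge Y_M^{\rm cl}(1,R/4,L)\gtrsim Y_M(\kappa_+,R/2,L)\gtrsim Y .$$

For the reverse bound, sort the classical configurations by the number $b$ of particles with a neighbor within $R/2$. The pairs involving these particles have energy at least $b\Delta$, so

$$Y_{\rm cl}\le\sum_bY^{\rm cl}_{M-b}(1,R/2,L)\,\frac{(WTL^2/2\pi)^b}{b!}\,e^{-\beta b\Delta}.$$

By (22) and Lemma 4, $Y^{\rm cl}_{M-b}(1,R/2,L)\lesssim e^{\beta bI}Y$. The remaining sum is bounded as in (18). Thus $Y_{\rm cl}\lesssim Y$, which completes the proof. ∎

## 5 Results

### 5.1 Energy

Let $F=-T\ln Q$ and

$$F_0=ME_1+2MT\sum_p\ln\left(1-e^{-\beta\omega_p}\right)-T\ln Y .$$

The theorem says that $|F-F_0|\le CM\gamma^{1/10}\theta$. The bound persists as $T\to0$ and as $M\to\infty$ at fixed $\rho$.

Two limits $U\to\infty$, at fixed $n,\tau>0$, are of special interest. In both, $\theta/T$ is bounded and $\gamma=O(U^{-1/2}\ln U)$, so $(F-F_0)/MT\to0$ uniformly in $M$.

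**(A) The degenerate regime**, $\rho=n/U^2$ and $T=\tau/U^2$. The vibrations are frozen. Rescaling $X\to UX$ makes $Y$ independent of $U$. The limit is the fully interacting quantum gas of point dipoles. Here it is essential that $E_1$ is exact, since the energies of interest are only of order $U^{-2}$.

**(B) The vibrational regime**, $\rho=nU^{-1/3}$ and $T=\tau\sqrt U$. The vibrations are quantum mechanical and thermally excited, while the centers form a classical fluid. By scaling,

$$Y_{\rm cl}=\frac{(WTL^2/2\pi)^M}{M!}\,e^{-M\varphi_M(K)},\qquad K=\beta W^2U\rho^{3/2},$$

for a function $\varphi_M$ of $K$ alone.

At fixed $M$, the energy, entropy and heat capacity converge as well in both limits. Indeed, after division by a factor independent of $\tau$, $\widetilde Q$ is a Laplace transform of a positive measure in the variable $1/\tau$. It converges for every $\tau>0$, so Vitali's theorem gives convergence of all its derivatives.

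### 5.2 Entropy

Let $S$ and $S_0$ be the entropies derived from $F$ and $F_0$. Both free energies are concave in $T$. Comparing difference quotients gives, for $0<\delta\le\frac12$ and $\gamma\le\gamma_0/2$,

$$S_0\big((1-\delta)T\big)-\frac{CM\gamma^{1/10}\theta}{\delta T}\le S(T)\le S_0\big((1+\delta)T\big)+\frac{CM\gamma^{1/10}\theta}{\delta T}.$$

For even $W$, the function $F_0$ is the same for bosonic and fermionic molecules. For odd $W$, one species gives a Bose gas and the other a Fermi gas. This establishes, in the dilute strong-coupling regime, the even-odd rule proposed in Ref. [6].

It also corrects a prediction of the oscillator model, where two fermionic chains keep the entropy $W\ln2$ at zero temperature [6]. For even $W$ the reference gas is bosonic and has a nondegenerate ground state. The true entropy therefore tends to zero in limit (A) followed by $\tau\to0$. In the oscillator model the Pauli principle forces an excitation in every layer, whereas the true system satisfies it by keeping the chains apart.

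### 5.3 Heat capacity

In regime (B) the limiting heat capacity is

$$\frac{C_V}M=1+c_{\rm int}(K)+2\sum_{p=1}^{W-1}\left(\frac{\beta\omega_p/2}{\sinh(\beta\omega_p/2)}\right)^2,\qquad c_{\rm int}=-K^2\varphi_M''(K).\tag{24}$$

For fixed $M$ this holds pointwise. A statement uniform in $M$ follows by averaging over a window of temperatures:

$$\overline C_V=\int_{-1}^1(1-|t|)\frac{C_V((1+\delta t)T)}{1+\delta t}\,dt=-\frac{F((1+\delta)T)-2F(T)+F((1-\delta)T)}{\delta^2T}.$$

By the theorem, $\overline C_V/M$ differs from its reference value by at most $C\gamma^{1/10}\theta/(\delta^2T)$. In both regimes this vanishes for every fixed $\delta$.

The term $c_{\rm int}$ is the chain-chain signature sought in Ref. [6]. For $M\to\infty$ we can evaluate it with the virial series. This series converges at low density for any nonnegative potential with an integrable Mayer function [20], and here it is a power series in $K^{2/3}$. The second coefficient is

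$$\frac12\int\left(1-e^{-\beta W^2U/r^3}\right)d^2r=\frac\pi2\,\Gamma(1/3)\,(\beta W^2U)^{2/3}.$$

Consequently

$$c_{\rm int}=\frac\pi9\,\Gamma(1/3)\,\rho\left(\frac{W^2U}T\right)^{2/3}+O(K^{4/3}).\tag{25}$$

The prefactor is about $0.935$. At large $\tau$, (24) tends to $2W-1$ per chain. This is below the oscillator value $2W$, because the chains translate freely instead of vibrating about a common center.

### 5.4 Relation to current experiments

The reference gas has mass $Wm$, dipole moment $WD$ and dipolar length $W^3Ud$. For $W=2$ this is the factor of eight found numerically in Ref. [9]. Finite-temperature data for a single dipolar layer [21] can thus be used for the thermodynamics of strongly coupled stacks. The dependence on $\rho$, $W$ and $T$ in (25) offers a direct test.

The result is asymptotic, and we have not evaluated $C$ or $\gamma_0$. It gives no numerical error bar at the value $U\approx13$ estimated for NaK in Ref. [6], where $\gamma$ is not yet small.

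## 6 Summary and Outlook

We have derived the partition function of the dilute, strongly coupled chain liquid from the true dipolar Hamiltonian. The result holds for any number of chains and layers and for both statistics, with an error per chain that is uniform in the number of chains. The chains behave as point dipoles carrying independent vibrations, and their repulsion is fixed by the molecular parameters.

The exponent $1/10$ is not optimized, and the constants depend on $W$. Uniform control of very long chains remains open. The theorem also excludes the onset of dissociation, where $T\ln(U/\rho)$ is comparable to $U$, and densities of order $d^{-2}$. The identity (8) holds without these restrictions and may be useful in both cases.
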